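\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Permutation codes of distance $n-1$]{A short proof of a lower bound on\\ permutation codes of distance $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bereg and Dukes showed that, for large $n$, there is a permutation code of length $n$ and distance $n-1$ with at least $n^{1.0797}$ words. We give a short proof in which the words are written down directly: they are affine permutations modulo an integer $m$ close to $n$, with $n-m$ new symbols inserted. The same construction raises the exponent to $5/4-o(1)$.
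\end{abstract}

\maketitle

%---------------------------------------------------
\section{Introduction}

Two permutations $\sigma,\tau$ of an $n$-element set \emph{agree} at the position $x$ if $\sigma(x)=\tau(x)$. Their \emph{Hamming distance} counts the positions at which they do not agree. A \emph{permutation code} PC$(n,d)$ is a set of such permutations, called \emph{words}, whose pairwise distances are at least $d$, and $M(n,d)$ is the largest possible number of words. These codes go back to \cite{DV,FD}; their use in powerline communication is described in \cite{CCD}.

This note concerns the case $d=n-1$, in which two words may agree at most once. A word is then determined by two of its entries, so $M(n,n-1)\le n(n-1)$. The affine group attains this bound when $n$ is a prime power. Much less is known for other lengths; a recent table for $n\le 600$ appears in \cite{BMI}.

The first polynomial improvement on the trivial bound $M(n,n-1)\ge n$ came from mutually orthogonal latin squares (MOLS). Colbourn, Kl\o ve and Ling \cite{CKL} observed that $r$ MOLS of order $n$ give $rn$ words. Work of Chowla, Erd\H{o}s and Straus \cite{CES}, Wilson \cite{Wilson} and Beth \cite{Beth} allows $r\ge n^{1/14.8}$ for large $n$. Bereg and Dukes went beyond this guarantee.

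\begin{thm}[Bereg and Dukes \cite{BD}]
\label{main}
For all sufficiently large $n$, we have $M(n,n-1)\ge n^{1.0797}$.
\end{thm}

Their proof introduces idempotent codes and joins them along a pairwise balanced design built from MOLS. Its ingredient codes come from MacNeish's product and from a subfield construction of length $q^2+1$. The parameters are chosen with the Buchstab sieve, avoiding two residue classes for each small prime.

We replace these steps by one explicit construction. Take $r$ parallel classes of affine permutations of $\Z_m$, and insert $n-m$ new symbols into each permutation at places found by division with remainder. All we ask of $m$ is that it be close to $n$ and have no small prime factor. A prime will do, and we also show by an elementary argument that a suitable $m$ exists. Choosing $m$ more carefully gives a stronger bound.

\begin{thm}
\label{stronger}
There is a constant $c>0$ such that $M(n,n-1)\ge c\,n^{5/4}(\log n)^{-1/4}$ for all sufficiently large $n$.
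\end{thm}

The closest earlier construction is the \emph{partition and extension} method of Bereg, Morales and Sudborough \cite{BMS}, which is also used in \cite{BD}. It adds one symbol to a code. We take from it the insertion operation, and the idea of reserving disjoint sets of positions and symbols for different slopes. Versions that add several symbols were developed in \cite{BMMS}, but the distance guaranteed there is at most the original length. What we add is a rule for inserting a large number of symbols while still allowing only one agreement. Starting from integers without small prime factors is an idea familiar from \cite{CES}.

Section~\ref{construction} gives the construction and Section~\ref{bounds} deduces both theorems. Section~\ref{sieve} is optional: it shows that Theorem~\ref{main} needs no number theory beyond the estimates of Chebyshev and Mertens. In the closing discussion we recover the idempotent form of the result in \cite{BD}.

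%---------------------------------------------------
\section{Inserting symbols into affine permutations}
\label{construction}

To \emph{insert} a new symbol $\infty$ into a permutation $f$ at the position $x$ is to replace $x\mapsto f(x)$ by $x\mapsto\infty\mapsto f(x)$. Several new symbols can be inserted at distinct positions, and the result is again a permutation.

We will arrange that insertions create no agreement between affine permutations of different slopes. Two affine permutations of the same slope have no agreement to begin with, so they can afford one. The difference of their constant terms will determine which new symbol it involves.

\begin{thm}
\label{insert}
Let $m,r,k$ be positive integers such that every prime factor of $m$ exceeds $3r$. Suppose $\Lambda$ is a set of $k$ primes, none dividing $m$, with
\[
9r^2<\lambda<\frac{m}{18r^2}\qquad\text{for all }\lambda\in\Lambda.
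\]
Then $M(m+k,m+k-1)\ge rm$.
\end{thm}

\begin{proof}
All congruences are modulo $m$. For $\lambda,\mu\in\Lambda$ and integers $u,v$, we have
\begin{equation}
\label{split}
\lambda u\equiv\mu v\quad\text{and}\quad 0<|u|,|v|\le 9r^2
\qquad\Longrightarrow\qquad \lambda=\mu.
\end{equation}
Indeed, $\lambda u$ and $\mu v$ are less than $m/2$ in absolute value, so they are equal, and the prime $\lambda$ is too large to divide $v$.

\smallskip
\emph{The words.} Let $A=\{2r+1,\dots,3r\}$. For $a\in A$ and $b\in\Z_m$, put
\[
f_{a,b}(x)=(1-a)x+b.
\]
This is a permutation of $\Z_m$, since $1,\dots,3r$ are units modulo $m$.

The hypothesis on $\Lambda$ forces $m>162r^4$, and so $\lceil m/a\rceil+a\le m/(2r)+1+3r\le m/r$ for each $a\in A$. We may therefore fix pairwise disjoint intervals $I_a\subseteq\{0,\dots,m-1\}$, for $a\in A$, with $|I_a|=\lceil m/a\rceil+a$. As $s$ runs over the first $\lceil m/a\rceil$ elements of $I_a$ and $t$ runs over $1,\dots,a$, the number $as+t$ runs over at least $m$ consecutive integers. Each $\lambda\in\Lambda$ is a unit, so for every $a$, $b$ and $\lambda$ there are integers $s,t$ with
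\begin{equation}
\label{division}
b\equiv\lambda(as+t),\qquad 1\le t\le a,\qquad s\in I_a,\qquad s+t\in I_a.
\end{equation}
For definiteness, choose the pair with $as+t$ least. Observe that $f_{a,b}(\lambda s)\equiv\lambda(s+t)$.

Now take $k$ new symbols $\infty_\lambda$, one for each $\lambda\in\Lambda$. Let $\pi_{a,b}$ be obtained from $f_{a,b}$ by making, for every $\lambda$, the insertion
\[
\lambda s\ \longmapsto\ \infty_\lambda\ \longmapsto\ \lambda(s+t),
\]
where $(s,t)$ is the pair chosen for $a,b,\lambda$. These $k$ insertions are at distinct positions, because at $x=\lambda s$ we have $f_{a,b}(x)-x\equiv\lambda t$, which determines $\lambda$ by \eqref{split}. So $\pi_{a,b}$ is a permutation of $m+k$ symbols.

\smallskip
\emph{The distance.} Let $(a,b)\ne(a',b')$. Given $\lambda$, write $(s,t)$ and $(s',t')$ for the pairs chosen for $\pi_{a,b}$ and $\pi_{a',b'}$. Every agreement between these words is of one of three kinds.
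\begin{enumerate}
\item[(i)] The position $x$ and the common symbol both lie in $\Z_m$. Then $(a-a')x\equiv b-b'$.
\item[(ii)] The common symbol is $\infty_\lambda$. Then $\lambda s\equiv\lambda s'$, so $s=s'$.
\item[(iii)] The position is $\infty_\lambda$. Then $\lambda(s+t)\equiv\lambda(s'+t')$, so $s+t=s'+t'$.
\end{enumerate}

Suppose $a\ne a'$. Then (ii) and (iii) cannot occur, since $I_a$ and $I_{a'}$ are disjoint. Also (i) occurs at most once, since $a-a'$ is a unit.

Suppose $a=a'$, so that $b\not\equiv b'$. Then (i) cannot occur. By \eqref{division},
\[
b-b'\equiv
\begin{cases}
\lambda(t-t')&\text{in case (ii)},\\
\lambda(1-a)(t-t')&\text{in case (iii)}.
\end{cases}
\]
Either way, $b-b'\equiv\lambda u$ with $0<|u|\le 9r^2$. By \eqref{split}, all agreements involve the same $\lambda$. For this $\lambda$, cases (ii) and (iii) cannot both occur, as that would give $(s,t)=(s',t')$ and hence $b\equiv b'$. Again there is at most one agreement.

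Thus the $rm$ words $\pi_{a,b}$ are distinct and form a PC$(m+k,m+k-1)$.
\end{proof}

Sets with a property like \eqref{split} are known in coding theory as splitter sets; see \cite{KLY}.

\begin{ex}
Take $r=2$, $m=3001$ and $\Lambda=\{37,41\}$, with $I_5$ starting at $0$. Let $a=5$ and $b=1517=37\cdot41$, so that $f_{a,b}(x)=1517-4x$. From $41=5\cdot8+1$ and $37=5\cdot7+2$ we get the two insertions
\[
296\mapsto\infty_{37}\mapsto333,\qquad 287\mapsto\infty_{41}\mapsto369.
\]
The word $\pi_{5,1554}$ contains $296\mapsto\infty_{37}\mapsto370$, and its one agreement with $\pi_{5,1517}$ is of kind (ii). The word $\pi_{5,1369}$ contains $259\mapsto\infty_{37}\mapsto333$, and its one agreement with $\pi_{5,1517}$ is of kind (iii).
\end{ex}

%---------------------------------------------------
\section{The lower bounds}
\label{bounds}

It remains to choose $m$. We use Chebyshev's estimate that there are $\gg X/\log X$ primes below $X$, for $X\ge3$; see \cite[Theorem 7]{HW}. The quickest source of a modulus is the following classical result.

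\begin{lemma}[Ingham \cite{Ingham}]
\label{ingham}
Let $\theta>5/8$. For all sufficiently large $n$, there is a prime in the interval $[n-n^\theta,n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r=\lceil n^{0.08}\rceil$. Choose an integer $m<n$, all of whose prime factors exceed $3r$, such that $k:=n-m=O(n^{0.8})$. Lemma~\ref{ingham} provides one, and so does Lemma~\ref{rough} below.

There are $\gg n^{0.84}/\log n$ primes below $m/(18r^2)$. At most $9r^2$ of them are at most $9r^2$, and at most $\log_2 n$ of them divide $m$. For large $n$, more than $k$ primes remain from which to choose $\Lambda$. Theorem~\ref{insert} now gives
\[
M(n,n-1)\ge rm\ge\tfrac12 n^{1.08}\ge n^{1.0797}.\qedhere
\]
\end{proof}

For Theorem~\ref{stronger} we use a bound on Jacobsthal's function. It is quoted in the following form in \cite[Section 1]{FGKMT}.

\begin{lemma}[Iwaniec \cite{Iwaniec}]
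\label{iwaniec}
There is an absolute constant $C$ such that, for every integer $z\ge2$, any $Cz^2$ consecutive integers include one with no prime factor $\le z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{stronger}]
Put $r=\lfloor\delta(n/\log n)^{1/4}\rfloor$, where $\delta>0$ is a small constant. Lemma~\ref{iwaniec} gives $m<n$, with no prime factor $\le3r$, such that $k:=n-m\le9Cr^2$. For large $n$ we have $m\ge n/2$, so the number of primes below $m/(18r^2)$ is at least
\[
\frac{c_0\,n}{r^2\log n}\ge\frac{c_0\,r^2}{\delta^4},
\]
with $c_0>0$ absolute. If $\delta$ is small enough, this exceeds $k+9r^2+\log_2n$ for large $n$. We can then choose $\Lambda$ as before, and Theorem~\ref{insert} gives $M(n,n-1)\ge rn/2$.
\end{proof}

%---------------------------------------------------
\section{An elementary choice of modulus}
\label{sieve}

The proof of Theorem~\ref{main} used far less than Ingham's theorem. The next lemma, applied with $z=3r$, is enough, since $(3r)^{10}=O(n^{0.8})$. Results of this kind go back to Brun. We include a proof by the Brun--Hooley method \cite{Hooley,FH}. It relies only on Mertens' formula $\prod_{p\le y}(1-1/p)\sim e^{-\gamma}/\log y$; see \cite[Theorem 429]{HW}.

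\begin{lemma}
\label{rough}
For every sufficiently large integer $z$, any $z^{10}$ consecutive integers include one with no prime factor $\le z$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $P_j$ be the set of primes in $(z^{1/2^j},z^{2/2^j}]$. These sets partition the primes up to $z$, and only finitely many are nonempty. Let $w_j(x)$ count the primes of $P_j$ dividing $x$, and define functions of $x$ by
\[
U_j=\sum_{i=0}^{2j}(-1)^i\binom{w_j}{i},\qquad
E_j=\binom{w_j}{2j+1},\qquad
F=\prod_jU_j-\sum_jE_j\prod_{i\ne j}U_i.
\]
If $w_j=0$, then $U_j=1$ and $E_j=0$. Otherwise $U_j=\binom{w_j-1}{2j}$, so $0\le U_j\le E_j$. Hence $F(x)\le0$ whenever $x$ has a prime factor $\le z$. It suffices to show that $F$ has a positive sum over any $z^{10}$ consecutive integers.

Note that $\binom{w_j(x)}{i}$ counts the divisors of $x$ that are products of $i$ distinct primes from $P_j$. Expanding, we get $F(x)=\sum_{d\mid x}c_d$ with $c_d\in\{0,\pm1\}$. If $c_d\ne0$, then $d$ is a product of at most $2j$ primes from each $P_j$ and at most one further prime $\le z$. As $1+\sum_{j\ge1}2j\cdot2/2^j=9$, this gives $d\le z^9$. Let a bar denote the mean of a periodic function, so that $\overline F=\sum_dc_d/d$. The sum of $F$ over $z^{10}$ consecutive integers is then at least $z^{10}\,\overline F-z^9$.

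Define $\ell_j$ by $e^{-\ell_j}=\prod_{p\in P_j}(1-1/p)$. This product is the density of the integers with $w_j=0$, so $\overline{U_j}\ge e^{-\ell_j}$. Since $\sum_{p\in P_j}1/p\le\ell_j$, we also have $\overline{E_j}\le\ell_j^{2j+1}/(2j+1)!$. By the Chinese remainder theorem,
\[
\overline F=\Bigl(1-\sum_j\overline{E_j}\big/\overline{U_j}\Bigr)\prod_j\overline{U_j},
\qquad\text{where}\qquad
\sum_j\overline{E_j}\big/\overline{U_j}\le\sum_{j\ge1}\frac{e^{\ell_j}\ell_j^{2j+1}}{(2j+1)!}.
\]
Mertens' formula shows that $\prod_{y<p\le y^2}(1-1/p)\to1/2$ as $y\to\infty$. So the $\ell_j$ are bounded uniformly in $j$ and $z$, and for each fixed $j$ we have $\ell_j\to\log2$ as $z\to\infty$. By dominated convergence, the last series tends to
\[
2\bigl(\sinh(\log2)-\log2\bigr)=\tfrac32-2\log2<\tfrac12.
\]
For large $z$ it follows that $\overline F\ge\frac12\prod_{p\le z}(1-1/p)\gg1/\log z$, and so $z^{10}\,\overline F-z^9>0$.
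\end{proof}

%---------------------------------------------------
\section{Discussion}

Bereg and Dukes deduce Theorem~\ref{main} from a slightly stronger statement. In their notation, an $r$-IPC$(n,n-1)$ is a PC$(n,n-1)$ in which each word has exactly one fixed point and each symbol is fixed by exactly $r$ words. They show that one exists with $r\ge n^{0.0797}$ for large $n$. We had no need of this structure, but our codes do contain it.

\begin{prop}
\label{idempotent}
Under the hypotheses of Theorem~\ref{insert}, with $r\ge3$, there is an $(r-2)$-IPC$(m+k,m+k-1)$.
\end{prop}

\begin{proof}
It is enough to find a word $\sigma$ which, at each position $x$, agrees with at least $r-2$ other words. For then we select $r-2$ such words $\tau$ for each $x$, and the permutations $\sigma^{-1}\tau$ form the required code.

Fix $a\in A$. For each $\lambda$, as $b$ varies, the integer $as+t$ chosen in \eqref{division} runs once through an interval $W$ of $m$ integers. Since $2a^2k\le18r^2k<m$, there is a $b$ for which this integer avoids the first $a^2$ and the last $a^2$ elements of $W$, for every $\lambda$. Let $\sigma=\pi_{a,b}$.

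Given $\lambda$, let $(s,t)$ be the pair chosen for $\sigma$. For $1\le t'\le a$, both $as+t'$ and $a(s+t-t')+t'$ are within $a^2$ of $as+t$, so they lie in $W$. Thus $(s,t')$ and $(s+t-t',t')$ are the pairs chosen for $\lambda$ by words of the form $\pi_{a,b'}$. So $\sigma$ agrees with at least $a-1\ge r$ other words at each of the positions $\lambda s$ and $\infty_\lambda$.

At any other position $x$, both $x$ and $y=\sigma(x)$ lie in $\Z_m$. Exactly $r$ of the maps $f_{a',b'}$ send $x$ to $y$, one for each $a'\in A$. If such a map receives an insertion at $x$, then $y-x\equiv\lambda t'$ and $x\equiv\lambda s'$, with $1\le t'\le3r$ and $s'\in I_{a'}$. The first congruence determines $\lambda$ by \eqref{split}, and the second then determines $a'$. So at most one of the $r$ maps is altered at $x$, and at least $r-2$ words other than $\sigma$ send $x$ to $y$.
\end{proof}

With $r=\lceil n^{0.08}\rceil$ as in Section~\ref{bounds}, we have $r-2\ge n^{0.0797}$ for large $n$, which recovers the idempotent bound of \cite{BD}.

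The construction gives no new bound on MOLS. Words of the same slope are allowed to agree, so the slope classes no longer form latin squares. It is this freedom that lets the proof do without designs.

Finally, Theorem~\ref{insert} requires $m>162r^4$, so a better choice of $m$ alone cannot push the exponent past $5/4$. It would be interesting to find an insertion rule with milder demands than \eqref{split}, and in particular to decide whether $M(n,n-1)\ge n^{3/2-o(1)}$ for all large $n$.

\end{document}
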